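\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\CA{\mathcal A}
\def\CS{\mathcal S}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof of the Soundararajan--Xu theorem]{A short proof of the Soundararajan--Xu central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. Soundararajan and Xu proved that $\sum_{n\in\CA}f(n)$ is asymptotically Gaussian when $\CA\subset[1,N]$ is fairly dense and, after the removal of a few elements, has asymptotically minimal multiplicative energy. We prove this by one integration by parts, using neither martingales nor estimates for smooth numbers. The method needs only $|\CA|\ge N^{\delta}$ for some fixed $\delta>0$. By a separate short argument we also recover their criterion for weighted sums, with a smaller error term.
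\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be completely multiplicative, with the values $f(p)$ at primes independent and uniform on the unit circle. Such a Steinhaus random multiplicative function is a standard model for the characters $\chi(n)$ and $n^{it}$. The variables $f(n)$ are orthonormal but far from independent, and Harper \cite{HarperLow} showed that $N^{-1/2}\sum_{n\le N}f(n)$ tends to $0$ in probability. One may still hope for a Gaussian limit for
$$
Z_{\CA}=\frac{1}{\sqrt{|\CA|}}\sum_{n\in\CA}f(n)
$$
when the set $\CA$ has little multiplicative structure. Soundararajan and Xu \cite{SX} found a general criterion for this in terms of the multiplicative energy
$$
E_\times(\CS)=\#\{(m_1,m_2,n_1,n_2)\in\CS^4:\ m_1m_2=n_1n_2\}.
$$
The purpose of this note is to give a short and self-contained proof of their criterion.

\begin{theorem}\label{thm:main}
Let $N\to\infty$, and let $\CA$ be a set of integers in $[1,N]$ with $|\CA|\ge N^{1-o(1)}$. Assume that some $\CS\subset\CA$ satisfies
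\begin{equation}\label{eq:hyp}
|\CS|=(1+o(1))|\CA|\qquad\text{and}\qquad E_\times(\CS)=(2+o(1))|\CS|^2.
\end{equation}
Then $Z_\CA$ converges in distribution to a standard complex Gaussian.
\end{theorem}

This contains \cite[Theorem 1.1]{SX}, which makes the stronger assumption $|\CA|\ge N\exp(-\frac13\sqrt{\log N\log\log N})$. By L\'evy's continuity theorem, the conclusion amounts to
$$
\varphi_\CA(\xi):=\E\big[e^{i\re(\overline{\xi}Z_\CA)}\big]\longrightarrow e^{-|\xi|^2/4}
\qquad\text{for each fixed }\xi\in\mathbb C.
$$
Call a solution of $m_1m_2=n_1n_2$ \emph{diagonal} if $\{m_1,m_2\}=\{n_1,n_2\}$, and write $E^*(\CS)$ for the number of non-diagonal solutions in $\CS$. There are $2|\CS|^2-|\CS|$ diagonal solutions, so the energy condition in \eqref{eq:hyp} says that $E^*(\CS)=o(|\CS|^2)$.

The proof in \cite{SX} follows Harper \cite{Harper} in grouping the integers $n$ by their largest prime factor $P(n)$. It applies a complex form of McLeish's martingale central limit theorem \cite{McLeish}, and uses estimates for smooth numbers to show that no group is too large. The later extensions of the criterion known to us, such as those of Shala \cite{Shala} and of de la Bret\`eche, Wang and Xu \cite{BWX}, also rest on a martingale central limit theorem.

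Our proof needs none of these three ingredients. For each $n$, the law of $f$ is unchanged if $f(p)$ is replaced by $f(p)p^{iu}$ \emph{at the primes dividing $n$ only}. This rotates $f(n)$ at speed $\log n$. It rotates no term of the sum faster than $\log N$, and it rotates almost all of them at speed $o(\log N)$. Differentiating at $u=0$ shows that the characteristic function nearly satisfies the differential equation of the Gaussian, and orthogonality bounds the error. Apart from L\'evy's theorem, the proof quotes nothing.

The general strategy is that of Stein \cite{Stein}, in the form for characteristic functions due to Tikhomirov \cite{Tikh}. The closest precedents are the fourth moment theorems proved by integration by parts on Wiener space by Nualart and Ortiz-Latorre \cite{NOL} and by Nourdin and Peccati \cite{NP}, and the work of Meckes \cite{Meckes} on eigenfunctions of the Laplacian, including those on tori. Chatterjee and Soundararajan \cite{CS} applied a discrete form of Stein's method to random multiplicative functions in short intervals. What we add is the choice of a separate rotation for each $n$, with logarithmic speeds. The argument depends on the continuous symmetry of the Steinhaus model, and we do not treat the Rademacher model.

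A small change in the rotations allows much thinner sets.

\begin{theorem}\label{thm:sparse}
Fix $\delta>0$. Theorem~\ref{thm:main} remains true with the size condition weakened to $|\CA|\ge N^{\delta}$.
\end{theorem}

For sets as thin as this, the criterion in \cite[Corollary 3.2]{SX} carries an additional hypothesis on largest prime factors. Zhu and Zhang \cite{ZZ}, for example, verify it for Piatetski-Shapiro sequences. Theorem~\ref{thm:sparse} shows that the energy estimate alone is enough.

Soundararajan and Xu also give a more technical criterion for weighted sums \cite[Theorem 3.1]{SX}. We do not need it for the theorems above, but it too has a short proof.

\begin{theorem}\label{thm:weighted}
Let $a_n$ be complex numbers with $V=\sum_{n\le N}|a_n|^2>0$, and put $Z=V^{-1/2}\sum_{n\le N}a_nf(n)$. Let $\CS$ be a set of integers in $[2,N]$. Write $\sum'$ for a sum over $m_1,m_2,n_1,n_2\in\CS$ with $m_1m_2=n_1n_2$, $P(m_1)=P(n_1)$ and $P(m_2)=P(n_2)$. Assume that, for some $0<\epsilon\le1$,
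\begin{gather}
\sum_{n\le N,\ n\notin\CS}|a_n|^2\le\epsilon^2V,\label{eq:w1}\\
\Big|\sideset{}{'}\sum_{m_1\ne n_1,\ m_2\ne n_2}a_{m_1}a_{m_2}\overline{a_{n_1}a_{n_2}}\Big|\le\epsilon^2V^2,\label{eq:w2}\\
\Big|\sideset{}{'}\sum_{P(m_1)=P(m_2)}a_{m_1}a_{m_2}\overline{a_{n_1}a_{n_2}}\Big|\le\epsilon^4V^2.\label{eq:w3}
\end{gather}
Then for every $\xi\in\mathbb C$,
$$
\E\big[e^{i\re(\overline\xi Z)}\big]=e^{-|\xi|^2/4}+O\big((|\xi|+|\xi|^3)\epsilon\big).
$$
\end{theorem}

The error term in \cite{SX} is $O(e^{|\xi|^2/2}\epsilon)$; Shala \cite{Shala} has already suggested that the exponential loss should be avoidable. The hypotheses of Theorem~\ref{thm:weighted} are statements about Harper's martingale, so here we keep that decomposition, and replace Section~2 of \cite{SX} by one telescoping sum.

Section~\ref{sec:parts} carries out the integration by parts for general rotations, and Section~\ref{sec:main} chooses the rotations. These two sections form the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sparse} and~\ref{thm:weighted} are proved in Sections~\ref{sec:sparse} and~\ref{sec:weighted}.

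\section{Normal approximation by rotating the primes}\label{sec:parts}

Recall that $w:\mathbb N\to\mathbb R$ is completely additive if $w(ab)=w(a)+w(b)$ for all $a$ and $b$. For such $w$ and any real $u$, the function $m\mapsto f(m)e^{iuw(m)}$ has the same law as $f$, since it is obtained by turning each $f(p)$ through a fixed angle.

\begin{proposition}\label{prop:parts}
Let $\CS$ be a set of $M\ge1$ natural numbers. Suppose that for each $n\in\CS$ we are given a completely additive function $w_n$ with $w_n(n)=1$ and $0\le w_n(m)\le W$ for all $m\in\CS$. Then for every $\xi\in\mathbb C$,
$$
\big|\varphi_\CS(\xi)-e^{-|\xi|^2/4}\big|\le\frac2M\Big(W^2E^*(\CS)+2W\sum_{m,n\in\CS}w_n(m)\Big)^{\frac12}.
$$
\end{proposition}

\begin{proof}
All sums below run over $\CS$. Fix a real $\alpha$, write $e^{-i\alpha}f(n)=e^{i\theta_n}$, and put
$$
X=\frac1{\sqrt M}\sum_n\cos\theta_n,\qquad \phi(t)=\E[e^{itX}]=\varphi_\CS(te^{i\alpha})\qquad(t\ge0).
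$$
For each $n\in\CS$, the invariance just noted shows that
$$
\E\Big[\sin(\theta_n+u)\exp\Big(\frac{it}{\sqrt M}\sum_m\cos\big(\theta_m+uw_n(m)\big)\Big)\Big]
$$
does not depend on $u$. Its derivative at $u=0$ therefore vanishes, which gives
$$
\E\big[e^{itX}\cos\theta_n\big]=\frac{it}{\sqrt M}\,\E\Big[e^{itX}\sum_mw_n(m)\sin\theta_m\sin\theta_n\Big].
$$
Multiplying by $i/\sqrt M$ and summing over $n$, we obtain
$$
\phi'(t)=-\frac t2\,\E\big[Te^{itX}\big],\qquad\text{where}\qquad T=\frac2M\sum_{m,n}w_n(m)\sin\theta_m\sin\theta_n.
$$
Hence the derivative of $e^{t^2/4}\phi(t)$ has modulus at most $\frac t2e^{t^2/4}\,\E|T-1|$. Integrating from $0$, where $\phi(0)=1$, we find that
\begin{equation}\label{eq:ode}
\big|\phi(t)-e^{-t^2/4}\big|\le\E|T-1|.
\end{equation}

Now $2\sin\theta_m\sin\theta_n=\re\big(f(m)\overline{f(n)}-e^{-2i\alpha}f(mn)\big)$ and $w_n(n)=1$, so that
\begin{equation}\label{eq:T}
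M|T-1|\le\Big|\sum_{m\ne n}w_n(m)f(m)\overline{f(n)}\Big|+\Big|\sum_{m,n}w_n(m)f(mn)\Big|.
\end{equation}
By orthogonality, the mean square of each sum in \eqref{eq:T} is a sum of terms $w_n(m)w_{n'}(m')$. For the first sum these are taken over $mn'=m'n$ with $m\ne n$, and for the second over $mn=m'n'$. In either case the non-diagonal solutions contribute at most $W^2E^*(\CS)$. The diagonal solutions have $(m',n')=(m,n)$ in the first case, and $(m',n')=(m,n)$ or $(n,m)$ in the second, so they contribute at most $2W\sum_{m,n}w_n(m)$. The proposition follows from \eqref{eq:ode}, \eqref{eq:T} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Choosing the rotations: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $d\mid q^\infty$ if every prime factor of $d$ divides $q$, and let $(m,q^\infty)$ be the largest such divisor of $m$. For each $\epsilon>0$ we have
\begin{equation}\label{eq:euler}
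\sum_{d\mid q^\infty}d^{-\epsilon}=\prod_{p\mid q}(1-p^{-\epsilon})^{-1}\ll_\epsilon q^{\epsilon},
\end{equation}
because $(1-p^{-\epsilon})^{-1}\le p^\epsilon$ as soon as $p^\epsilon\ge2$.

Deleting the integers up to $\sqrt N$ from $\CS$ preserves \eqref{eq:hyp}, so we may assume that $\CS\subset(\sqrt N,N]$. By orthogonality,
\begin{equation}\label{eq:discard}
|\varphi_\CA(\xi)-\varphi_\CS(\xi)|^2\le|\xi|^2\,\E|Z_\CA-Z_\CS|^2=2|\xi|^2\Big(1-\sqrt{|\CS|/|\CA|}\Big)=o(1),
\end{equation}
so it is enough to treat $\varphi_\CS$. We apply Proposition~\ref{prop:parts} with
$$
w_n(m)=\frac{\log\,(m,n^\infty)}{\log n}.
$$
This is completely additive in $m$, with $w_n(n)=1$ and $0\le w_n(m)\le2$ for $m,n\in\CS$. Since $E^*(\CS)=o(|\CS|^2)$, it remains only to show that $\sum_{m,n\in\CS}w_n(m)=o(|\CS|^2)$.

Fix $0<\epsilon\le\frac12$, and let $n\in\CS$. If $w_n(m)>8\epsilon$, then $m$ has a divisor $d\mid n^\infty$ with $d>N^{4\epsilon}$. By Rankin's trick and \eqref{eq:euler}, the number of such $m\le N$ is at most
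$$
\sum_{\substack{d\mid n^\infty\\ d>N^{4\epsilon}}}\frac Nd\le N^{1-2\epsilon}\sum_{d\mid n^\infty}d^{-\frac12}\ll_\epsilon N^{1-\epsilon}=o(|\CS|),
$$
uniformly in $n$. Thus $\sum_{m,n\in\CS}w_n(m)\le(8\epsilon+o(1))|\CS|^2$. As $\epsilon$ may be taken arbitrarily small, the theorem is proved. \qed

\section{Sparse sets: Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

In a sparse set many elements may share a large factor, and we should avoid rotating its primes. Put $M=|\CS|$ and fix $\eta>0$. Let $Q$ be the product of the primes that divide more than $\eta M$ elements of $\CS$. Then $Q^{\eta M}\le\prod_{n\in\CS}n\le N^M$, so that $Q\le N^{1/\eta}$.

Let $r(n)=n/(n,Q^\infty)$ be the part of $n$ coprime to $Q$, and let $\CS'$ consist of those $n\in\CS$ with $r(n)>N^{\delta/2}$. Using \eqref{eq:euler} with $\epsilon=\delta/(4+4/\eta)$, we get
$$
|\CS\setminus\CS'|\le N^{\delta/2}\sum_{d\mid Q^\infty}\Big(\frac Nd\Big)^{\epsilon}\ll_\epsilon N^{\delta/2}(NQ)^\epsilon\le N^{3\delta/4}=o(M).
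$$
Apply Proposition~\ref{prop:parts} to $\CS'$, taking
$$
w_n(m)=\frac{\log\,(m,r(n)^\infty)}{\log r(n)}\qquad\text{and}\qquad W=\frac2\delta.
$$
No prime divides $r(n)$ for more than $\eta M$ elements $n\in\CS'$. Hence, for each $m\le N$,
$$
\sum_{n\in\CS'}w_n(m)\le\frac{2}{\delta\log N}\sum_{p^k\Vert m}\eta M\log p^k\le\frac{2\eta M}{\delta}.
$$
Also $E^*(\CS')\le E^*(\CS)=o(M^2)$. The proposition and \eqref{eq:discard}, with $\CS'$ in place of $\CS$, now give
$$
\big|\varphi_\CA(\xi)-e^{-|\xi|^2/4}\big|\le\frac{6\sqrt\eta}{\delta}+o(1).
$$
Let $N\to\infty$ and then $\eta\to0$. \qed

\section{Weighted sums: Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

The following lemma is a form of the martingale central limit theorem. Its proof uses the classical device, going back to Lindeberg and L\'evy, of completing a partial sum by a Gaussian that carries the variance not yet spent; see Bolthausen \cite{Bolt}. As in \cite{McLeish}, the variance spent is measured by the sum of squares. We write $x_+=\max(x,0)$.

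\begin{lemma}\label{lem:tele}
Let $X_1,\dots,X_K$ be bounded real random variables such that $\E[X_k\mid X_1,\dots,X_{k-1}]=0$ for each $k$. Put $S=\sum_kX_k$ and $U=\sum_kX_k^2$. Then for every $v\ge0$,
$$
\big|\E[e^{iS}]-e^{-v/2}\big|\ll\E|U-v|+\sum_k\E|X_k|^3.
$$
\end{lemma}

\begin{proof}
For $0\le k\le K$ put
$$
R_k=\Big(v-\sum_{j\le k}X_j^2\Big)_+,\qquad H_k=\exp\Big(i\sum_{j\le k}X_j-\frac{R_k}2\Big).
$$
Then $|H_k|\le1$, $H_0=e^{-v/2}$ and $|H_K-e^{iS}|\le\frac12(v-U)_+$. The differences $D_k=R_{k-1}-R_k$ satisfy $0\le D_k\le X_k^2$ and $\sum_k(X_k^2-D_k)=(U-v)_+$. Moreover
$$
H_k-H_{k-1}=H_{k-1}\Big(iX_k-\frac{X_k^2-D_k}{2}\Big)+O(|X_k|^3).
$$
For $|X_k|\le1$ this is the Taylor expansion of $H_k=H_{k-1}e^{iX_k+D_k/2}$, and for $|X_k|>1$ every term is $O(|X_k|^3)$. Sum over $k$, take expectations, and use $\E[H_{k-1}X_k]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
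The moment computations are those of \cite[Section 3]{SX}. For primes $p\le N$ put
$$
Z_p=\frac1{\sqrt V}\sum_{\substack{n\in\CS\\P(n)=p}}a_nf(n),\qquad X_p=\re(\overline\xi Z_p).
$$
By \eqref{eq:w1}, replacing $Z$ by $\sum_pZ_p$ changes the characteristic function by at most $|\xi|\epsilon$, and $s=\sum_p\E|Z_p|^2$ lies in $[1-\epsilon^2,1]$. The variable $X_p$ depends only on the $f(q)$ with $q\le p$, and its average over $f(p)$ is zero. Thus Lemma~\ref{lem:tele} applies, and we take $v=|\xi|^2/2$.

Expand $\E(\sum_p|Z_p|^2)^2$ by orthogonality. The terms with $m_1=n_1$ (equivalently $m_2=n_2$) give $s^2$, and the rest give at most $\epsilon^2$ by \eqref{eq:w2}. So $\sum_p|Z_p|^2$ has mean $s$ and variance at most $\epsilon^2$. Next, $Z_p^2$ involves only values $f(n)$ with $P(n)=p$. These squares are therefore orthogonal, and \eqref{eq:w3} gives
$$
\E\Big|\sum_pZ_p^2\Big|^2=\sum_p\E|Z_p|^4\le\epsilon^4.
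$$
Since $2X_p^2=|\xi|^2|Z_p|^2+\re(\overline\xi^{\,2}Z_p^2)$, it follows that $\E|U-v|\ll|\xi|^2\epsilon$. Finally, by Cauchy--Schwarz,
$$
\sum_p\E|X_p|^3\le|\xi|^3\Big(\sum_p\E|Z_p|^2\Big)^{\frac12}\Big(\sum_p\E|Z_p|^4\Big)^{\frac12}\le|\xi|^3\epsilon^2.
$$
The total error is $\ll|\xi|\epsilon+|\xi|^2\epsilon+|\xi|^3\epsilon^2\ll(|\xi|+|\xi|^3)\epsilon$.
\end{proof}

\end{document}
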